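# A short proof of double robustness and efficiency for rank-based matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Han and Lin showed that Rosenbaum's rank-based matching estimator, with regression adjustment, is doubly robust and semiparametrically efficient, and that its plug-in variance estimator is consistent. We give an elementary proof from two short lemmas. It treats all dimensions at once and removes several hypotheses. The printed statement needs three corrections, and we give a counterexample for each.

## 1. Previous work and what is new

Abadie and Imbens [1, 2] developed the theory of nearest-neighbour matching and its bias correction. Lin, Ding and Han [7] showed that, when the number $M$ of matches diverges, the matching weights estimate inverse propensity weights. This gives double robustness and efficiency. Cattaneo, Han and Lin [3, Theorem 3.1], hereafter CHL, extended these conclusions to matching on componentwise ranks, as proposed by Rosenbaum [10]. All references to CHL are to the arXiv version.

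CHL compute asymptotic moments of the matching counts through upper and lower bounds on catchment probabilities, and then analyse the boundary of the support. They handle ranks by separate arguments for $d\ge2$ and $d=1$, the latter using a concentration inequality for empirical processes. They control the bias by Taylor expansions of order about $d/2$ and Donsker's theorem. For the central limit theorem and the variance estimator they refer to [8] and [7].

The only other treatment of this estimator's limit law that I know is by Shi, Bhattacharjee, Balasubramanian and Polonik [13]. They obtain rates of normal approximation by stabilization and the Malliavin–Stein method, under stronger density and moment assumptions.

The proof below rests on three observations.

1. **A lower bound on the weights is enough.** Their total is known exactly, so a lower bound in probability forces convergence. No asymptotic moments or boundary analysis are needed.
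2. **Given the covariates, the ranks are fixed and the treatments are independent coin flips.** One cone count then bounds both the weights and the matching distances.
3. **The error caused by ranking is itself a function of the covariates, and the weights balance every such function.** The estimate that proves double robustness therefore also replaces Donsker's theorem.

The proof dispenses with continuity of the copula density, the logarithm in $M\log n/n\to0$, outcome moments above the second, the lower bound on the conditional variance, and all derivatives above the first.

The first observation is Scheffé's argument [11]. The cones are Stone's [14]; see [12, 5] for related bounds for single matches. The weighting representation is from [7]. Reduction to an i.i.d. sum appears for unranked covariates in [9].

Apart from elementary inequalities, we use only the law of large numbers, the i.i.d. central limit theorem, Lebesgue's differentiation theorem, and the bound $\sup|\hat F-F|=O_P(n^{-1/2})$ for a univariate empirical distribution function [4].

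## 2. The theorem

Let $(X_i,D_i,Y_i(0),Y_i(1))$, $i\le n$, be i.i.d., with $X_i\in\mathbb R^d$, $D_i\in\{0,1\}$ and $Y_i=Y_i(D_i)$. Let $F_k$ and $\hat F_k$ be the population and empirical distribution functions of the $k$th covariate. Define
$$U_i=(F_k(X_{ik}))_{k\le d},\qquad \hat U_i=(\hat F_k(X_{ik}))_{k\le d}.$$
Since $X_{ik}=F_k^{-1}(U_{ik})$ almost surely, conditioning on $X_i$ and on $U_i$ are equivalent. By [4],
$$\max_i|\hat U_i-U_i|=O_P(n^{-1/2}).\tag{1}$$

For $\omega\in\{0,1\}$ put $e_\omega(u)=P(D=\omega\mid U=u)$ and $\mu_\omega(u)=E[Y\mid U=u,D=\omega]$. Let $\hat\mu_\omega$ be an estimator of $\mu_\omega$, which may use the whole sample. Supremum norms and Lipschitz constants are taken over $[0,1]^d$. For $a\in\mathbb R^n$ write
$$\langle a\rangle=\frac1n\sum_i a_i,\qquad \|a\|=\langle a^2\rangle^{1/2}.$$
Operations on such vectors are coordinatewise, and $C$ denotes constants independent of $n$.

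Let $J(i)$ be the set of the $M$ units in the opposite treatment group whose $\hat U_j$ are nearest to $\hat U_i$ in Euclidean distance. Ties are broken by any rule based on the covariates, the treatments and independent randomization. Let
$$K_i=\#\{j:i\in J(j)\},\qquad W_i=1+K_i/M,\qquad w_i=1/e_{D_i}(U_i).$$
Matching requires at least $M$ units in each group. We assume this event has probability tending to one, which is automatic if $M/n\to0$. Algebraic identities are understood on this event, and off it we set every $J(i)=\varnothing$. Since each unit makes $M$ matches,
$$\langle W\rangle=2.\tag{2}$$

The estimator of $\tau=E[Y(1)-Y(0)]$ is $\hat\tau=\langle\hat Y(1)-\hat Y(0)\rangle$, where $\hat Y_i(D_i)=Y_i$ and
$$\hat Y_i(\omega)=\frac1M\sum_{j\in J(i)}\{Y_j+\hat\mu_\omega(\hat U_i)-\hat\mu_\omega(\hat U_j)\}\qquad(\omega\ne D_i).$$
Define
$$\begin{aligned}
\hat\psi_i&=\hat\mu_1(\hat U_i)-\hat\mu_0(\hat U_i)+(2D_i-1)W_i\{Y_i-\hat\mu_{D_i}(\hat U_i)\},\\
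\psi_i&=\mu_1(U_i)-\mu_0(U_i)+(2D_i-1)w_i\{Y_i-\mu_{D_i}(U_i)\}.
\end{aligned}$$
Collecting the coefficient of each residual gives $\hat\tau=\langle\hat\psi\rangle$. The variance estimator is $\hat\sigma^2=\|\hat\psi-\hat\tau\|^2$.

We use the following hypotheses, each for both values of $\omega$.

- **(H0)** $D$ is independent of $(Y(0),Y(1))$ given $U$. Almost surely, $e_\omega(U)\ge c>0$ and $\operatorname{Var}(Y(\omega)\mid U)\le C$. Also $E\mu_\omega(U)^2<\infty$.
- **(H1)** $U$ has a Lebesgue density, $M\to\infty$, and $M/n\to0$.
- **(H2)** $\mu_\omega$ is continuous and $\|\hat\mu_\omega-\mu_\omega\|_\infty=o_P(1)$.

Under (H0) the $\psi_i$ are i.i.d. with mean $\tau$ and finite variance $\sigma^2$. This variance is the semiparametric efficiency bound [6].

**Theorem.** *Assume (H0).*

**(a)** *Suppose (H1) holds and there are deterministic functions $\bar\mu_\omega$, possibly depending on $n$, with $\|\hat\mu_\omega-\bar\mu_\omega\|_\infty=o_P(1)$ and $\|\bar\mu_\omega(\hat U)\|=O_P(1)$. Then $\hat\tau\to\tau$ in probability.*

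**(b)** *Suppose (H2) holds, and either the law of $X$ has no atoms or $M\to\infty$. Then $\hat\tau\to\tau$ in probability.*

**(c)** *Suppose (H1) holds, the $\mu_\omega$ are Lipschitz, and*
$$\operatorname{Lip}(\hat\mu_\omega-\mu_\omega)\,(M/n)^{1/d}=o_P(n^{-1/2}).\tag{3}$$
*Then $\hat\tau=\langle\psi\rangle+o_P(n^{-1/2})$, and hence $\sqrt n(\hat\tau-\tau)\Rightarrow N(0,\sigma^2)$.*

**(d)** *Suppose (H1) and (H2) hold. Then $\hat\sigma^2\to\sigma^2$ in probability.*

### How this gives CHL's Theorem 3.1

Hypotheses (H0) and (H2) are CHL's Assumptions 3.1 and 3.4. Their Assumption 3.3 supplies the density in (H1). The theorem gives their statement except at three points where the printed wording is false.

**Part (i), misspecified regression.** CHL take $\bar\mu_\omega$ continuous, with $E\bar\mu_\omega(U)^2$ bounded. A fixed continuous function on the cube is bounded, so (a) applies. If $\bar\mu_\omega$ varies with $n$, their proof uses
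$$\max_i|\bar\mu_\omega(\hat U_i)-\bar\mu_\omega(U_i)|=o_P(1),$$
which is their Assumption 5.2(ii). Together with the moment bound, this again gives the hypothesis of (a). Continuity for each $n$ separately is not enough (Example 1).

**Part (i), consistent regression.** This is (b). Its proviso excludes only atoms combined with $M\not\to\infty$. In that case arbitrary tie-breaking can destroy consistency (Example 2).

**Parts (ii) and (iii).** Let $p=\max(\lfloor d/2\rfloor,1)+1$. Their Assumption 3.5 bounds the derivatives of $\mu_\omega$ of order $p$ on the cube, so $\mu_\omega$ is Lipschitz. Their Assumption 3.6 makes the derivatives of $\hat\mu_\omega-\mu_\omega$ of order $\ell$ uniformly $O_P(n^{-\gamma_\ell})$, for $1\le\ell<p$. Put
$$\alpha=1-\frac d{2p},\qquad \beta_\ell=1-\Big(\frac12-\gamma_\ell\Big)\frac d\ell,\qquad \beta=\min_{1\le\ell<p}\beta_\ell.$$
The case $\ell=1$ alone gives (3) when $M=o(n^{\beta_1})$. Thus (c) and (d) give their conclusions whenever
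$$M\to\infty,\qquad M=o(n^{\min(1,\beta_1)}).\tag{4}$$

CHL print the condition $M=o(n^{\max(\alpha,\beta)})$. Their proof needs a minimum here. Its final bias bound, in Appendix B.1, contains
$$(M/n)^{p/d}+\sum_{1\le\ell<p}n^{-\gamma_\ell}(M/n)^{\ell/d},$$
which is $o(n^{-1/2})$ exactly when $M=o(n^{\min(\alpha,\beta)})$. Range (4) contains this whole range and can be much larger. With the maximum, the statement is false: Examples 3 and 4 show that, already for $d=1$, neither exponent in (4) can be raised.

## 3. Two lemmas

Assume (H0) throughout. Write $\mathbf X=(X_1,\dots,X_n)$ and $h=(M/n)^{1/d}$. Let $B(x,r)$ be the closed ball, of volume $vr^d$. Let
$$\rho_j=\max_{i\in J(j)}|\hat U_i-\hat U_j|$$
be the matching radius of unit $j$, with $\rho_j=0$ if $J(j)$ is empty.

**Lemma 1.** *If the law of $X$ has no atoms, then $\langle W^3\rangle=O_P(1)$ and $\langle\rho\rangle=O_P(h)$.*

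*Proof.* Condition on $\mathbf X$. The $X_j$ are almost surely distinct, so the $\hat U_j$ are fixed, distinct points. The treatments are independent, and each takes either value with probability at least $c$. Put
$$N(x)=\#\{j:|x-\hat U_j|\le\rho_j\}.$$
We claim that, for every $x\in\mathbb R^d$,
$$E[N(x)^3\mid\mathbf X]\le CM^3.\tag{5}$$

Partition $\mathbb R^d\setminus\{x\}$ into cones with apex $x$, such that any two directions in one cone make an angle smaller than $60^\circ$. The number of cones needed depends only on $d$. If $y,z$ lie in one cone and $|y-x|\le|z-x|$, the cosine rule gives $|y-z|<|x-z|$.

List the points $\hat U_j$ in a cone by increasing distance from $x$, breaking ties by index. Read the list until $M$ controls have appeared, and then until $M$ further treated units have appeared. Stop earlier if the list ends. Every unread unit has $M$ units of the opposite group strictly closer to it than $x$ is, so it does not contribute to $N(x)$.

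The number of units read is a sum of at most $2M$ waiting times. Each exceeds an integer $t$ with probability at most $(1-c)^t$, so each has bounded third moment. Sum over the cones and allow for at most one point at $x$ itself. Minkowski's inequality then gives (5).

Since $K_i\le N(\hat U_i)$, the first assertion follows from (5). For the second, $\rho_j\le\sqrt d$, so $N$ vanishes outside a fixed bounded set. Hence
$$v\,E\sum_j\rho_j^d=\int EN(x)\,dx\le CM,$$
and $\langle\rho\rangle\le\langle\rho^d\rangle^{1/d}=O_P(h)$. ∎

**Lemma 2.** *Under (H1), $\|W-w\|=o_P(1)$.*

*Proof.* Let $f$ be the density of $U$, and put $f_\omega=fe_\omega$. Because $U$ has a density, each $F_k$ is continuous. So the coordinates of $U$ are uniform and Lemma 1 applies.

Almost surely, $U_1$ lies in $(0,1)^d$ and is a Lebesgue point of $f_0$ and $f_1$ at which both are positive. In Steps 1 and 2 we condition on such a value $U_1=u$ and on $D_1$.

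*Step 1: local counts.* Put $Z_j=(U_j-u)/h$ and $\hat Z_j=(\hat U_j-\hat U_1)/h$. We show that, for each fixed ball $B(z,r)$ and each $\omega$,
$$\frac1M\#\{j:D_j=\omega,\ \hat Z_j\in B(z,r)\}\xrightarrow{P}f_\omega(u)\,vr^d.\tag{6}$$
With $Z_j$ in place of $\hat Z_j$, this follows from Chebyshev's inequality. Indeed, the count over $j\ge2$ is binomial with mean
$$(n-1)\int_{B(u+hz,\,hr)}f_\omega=M\{f_\omega(u)vr^d+o(1)\}.$$

To pass to ranks, note that $\hat Z_{jk}=G_k(Z_{jk})$ almost surely, where
$$G_k(t)=\frac{\#\{l:U_{lk}\le u_k+th\}-\#\{l:U_{lk}\le u_k\}}{nh}.$$
The marginals are uniform and $nh\ge M\to\infty$, so Chebyshev's inequality gives $G_k(t)\to t$ in probability for each $t$.

Fix $L>\delta>0$. Apply this convergence on a finite grid and use the monotonicity of $G_k$. With probability tending to one, $|G_k(t)-t|\le\delta$ on $[-L,L]$ and $|G_k(t)|\ge L-\delta$ outside it, for every $k$. If $L>|z|+r+\delta$, the count in (6) then lies between the corresponding counts of the $Z_j$ in $B(z,r\pm\delta\sqrt d)$. Letting $\delta\downarrow0$ proves (6).

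*Step 2: a lower bound.* Let $K_i^-\le K_i$ count the units $j$ for which $i\in J(j)$ under every tie-breaking rule. Put $\omega=D_1$ and choose $0<r<R$ with $f_\omega(u)vR^d<1$. Cover $B(0,r)$ by finitely many balls $B(z,R-r)$. By (6), with probability tending to one, each enlarged ball $B(z,R)$ contains fewer than $M$ points $\hat Z_l$ of group $\omega$.

On this event, take any unit $j$ of group $1-\omega$ with $|\hat Z_j|\le r$. The ball $B(\hat Z_j,r)$ lies in one of the enlarged balls, so it contains fewer than $M$ units of group $\omega$. All of these must be matches of $j$, and unit 1 is among them because $\hat Z_1=0$. Applying (6) again,
$$K_1^-/M\ge f_{1-\omega}(u)\,vr^d-o_P(1).$$
We may take $vr^d$ arbitrarily close to $1/f_\omega(u)$. Since $w_1-1=f_{1-\omega}(u)/f_\omega(u)$, it follows that $(w_1-1-K_1^-/M)_+\to0$ in probability.

This variable is bounded by $1/c$, so dominated convergence removes the conditioning. The pairs $(w_i,K_i^-)$ are identically distributed, and therefore
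$$E\langle(w-W)_+\rangle\le E(w_1-1-K_1^-/M)_+\to0.$$

*Step 3: conservation of mass.* By (2), $\langle W\rangle=2$, while $\langle w\rangle\to Ew_1=2$ in probability. Thus
$$\langle|W-w|\rangle=\langle W-w\rangle+2\langle(w-W)_+\rangle=o_P(1).$$
By Cauchy–Schwarz and Lemma 1,
$$\|W-w\|^4\le\langle|W-w|\rangle\,\langle|W-w|^3\rangle=o_P(1).\qquad∎$$

## 4. Proof of the theorem

Put $\varepsilon_i=Y_i-\mu_{D_i}(U_i)$ and define
$$\xi_i=(2D_i-1)(W_i-w_i)\varepsilon_i,\qquad \eta_{\omega i}=\hat\mu_\omega(\hat U_i)-\mu_\omega(U_i).$$
Subtracting the definitions gives
$$\hat\psi-\psi=\xi+(1-\mathbf 1_{D=1}W)\eta_1-(1-\mathbf 1_{D=0}W)\eta_0.\tag{7}$$
Averaging,
$$\hat\tau-\langle\psi\rangle=\langle\xi\rangle+\Delta_1(\eta_1)-\Delta_0(\eta_0),\tag{8}$$
where the *imbalance* of a vector $a$ is the linear functional
$$\Delta_\omega(a)=\langle(1-\mathbf 1_{D=\omega}W)a\rangle=\frac1{nM}\sum_{i:D_i\ne\omega}\ \sum_{j\in J(i)}(a_i-a_j).$$

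**Noise.** Let $\mathcal G$ be generated by the covariates, the treatments and the tie-breaking randomization. Given $\mathcal G$, the weights are fixed and the $\varepsilon_i$ are independent and centred, with bounded variances. Hence
$$E[n\langle\xi\rangle^2\mid\mathcal G]=E[\|\xi\|^2\mid\mathcal G]\le C\|W-w\|^2.\tag{9}$$
Under (H1), Lemma 2 and the conditional Markov inequality give
$$\langle\xi\rangle=o_P(n^{-1/2}),\qquad\|\xi\|=o_P(1).\tag{10}$$

**Imbalance.** For every vector $a$ and every function $g$, random or not, the double sum gives
$$|\Delta_\omega(a)|\le2\max_i|a_i|,\qquad |\Delta_\omega(g(\hat U))|\le\operatorname{Lip}(g)\,\langle\rho\rangle.\tag{11}$$
Under (H1) we also have a balancing property:
$$\text{if $a$ is a function of $\mathbf X$ and $\|a\|=O_P(1)$, then }\Delta_\omega(a)=o_P(1).\tag{12}$$
To prove it, write
$$\Delta_\omega(a)=\langle(1-\mathbf 1_{D=\omega}w)a\rangle+\langle\mathbf 1_{D=\omega}(w-W)a\rangle.$$
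Given $\mathbf X$, the first term is an average of independent centred variables and has variance at most $\|a\|^2/(cn)$. The second is at most $\|W-w\|\,\|a\|=o_P(1)$ in absolute value.

**Proof of (a).** Split
$$\eta_\omega=(\hat\mu_\omega-\bar\mu_\omega)(\hat U)+\{\bar\mu_\omega(\hat U)-\mu_\omega(U)\}.$$
The first part has imbalance $o_P(1)$ by (11), and the second by (12). Now use (8), (10) and $\langle\psi\rangle\to\tau$.

**Proof of (b).** By (H2), uniform continuity and (1),
$$\max_i|\eta_{\omega i}|=o_P(1).\tag{13}$$
So $\Delta_\omega(\eta_\omega)=o_P(1)$ by (11). By (8) and (9), it remains to check that $\|W\|^2=o_P(n)$. If $X$ has no atoms, this follows from Lemma 1. If $M\to\infty$, then (2) gives $\|W\|^2\le2\max_iW_i\le2(1+n/M)=o(n)$.

**Proof of (c).** Split
$$\eta_\omega=(\hat\mu_\omega-\mu_\omega)(\hat U)+\{\mu_\omega(\hat U)-\mu_\omega(U)\}.$$
The first part has imbalance $o_P(n^{-1/2})$ by (11), Lemma 1 and (3). For the second, the vector $a=\sqrt n\{\mu_\omega(\hat U)-\mu_\omega(U)\}$ is a function of $\mathbf X$. It satisfies $\|a\|=O_P(1)$ by (1) and the Lipschitz condition. By (12), the second part also has imbalance $o_P(n^{-1/2})$. Now (8) and (10) give $\hat\tau=\langle\psi\rangle+o_P(n^{-1/2})$, and the i.i.d. central limit theorem applies.

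**Proof of (d).** By (7), (10), (13) and $\|W\|=O_P(1)$, we have $\|\hat\psi-\psi\|=o_P(1)$. Centring a vector does not increase its norm, so
$$\big|\hat\sigma-\|\psi-\langle\psi\rangle\|\big|\le\|\hat\psi-\psi\|=o_P(1).$$
Finally, $\|\psi-\langle\psi\rangle\|^2\to\sigma^2$ by the law of large numbers. ∎

## 5. Why the printed statement needs correction

This section is not used in the proof. In every example $d=1$ and $\mu_0=\mu_1=0$, so $\tau=0$. Unless stated otherwise, $X=U$ is uniform on $[0,1]$, $e_1=1/2$, $\hat\mu_0=\hat\mu_1=0$, and the potential outcomes are standard normal and independent of $(X,D)$.

**Example 1 (a regression limit varying with $n$).** Take $Y(0)=Y(1)=0$, $M=\lfloor\sqrt n\rfloor$, and
$$\hat\mu_0(u)=\bar\mu_0(u)=n\{1-n^2(1-u)\}_+.$$
This function is continuous and $E\bar\mu_0(U)^2=1/3$, so CHL's Assumption 3.2 holds. It equals $n$ at the top rank and vanishes at all other ranks. Thus $\hat\tau=-1$ whenever the top-ranked unit is treated, which has probability $1/2$.

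**Example 2 (atoms).** Let $X$ be constant, take $M=1$, and break ties by the smallest index. If $i_\omega$ is the first unit in group $\omega$, then $\hat\tau=(Y_{i_1}-Y_{i_0})/2+o_P(1)$. So $\hat\tau$ is inconsistent, although (H0) and (H2) hold.

**Example 3 ($M$ of order $n$).** Since $\hat\mu_\omega=\mu_\omega$, we may take $\gamma_1=1$. The printed maximum then allows $M=\lfloor n/10\rfloor$. Uniformly over units, the matches span an interval of length $1/5+o_P(1)$. A unit with $U_i\le1/20$ is therefore chosen only by units below $3/20+o_P(1)$, and so has $W_i\le7/4+o_P(1)$. Hence
$$\|W\|^2=4+\|W-2\|^2\ge4+1/320-o_P(1).$$
Given $\mathcal G$, $\sqrt n\hat\tau$ is $N(0,\|W\|^2)$. It cannot converge to $N(0,\sigma^2)=N(0,4)$.

**Example 4 (the exponent $\beta_1$).** For $d=1$ we have $\alpha=3/4$ and $\beta_1=1/2+\gamma_1$. Fix $0<\gamma_1<1/2$ and $\theta\in(\beta_1,1)$. Take
$$M=\lfloor n^\theta\rfloor,\qquad \hat\mu_0(u)=n^{-\gamma_1}u.$$
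We construct $q=e_0$, with values in $[1/4,3/4]$, such that $\sqrt n\hat\tau\to-\infty$ in probability along a subsequence. All of CHL's Assumptions 3.1–3.6 hold. The choice $\gamma_1=1/10$, $\theta=2/3$ also satisfies their printed condition $M=o(n^{3/4})$.

*Reduction to an integral.* By (c), the estimator without adjustment is $O_P(n^{-1/2})$. Therefore
$$\hat\tau=n^{-\gamma_1}T_n+O_P(n^{-1/2}),\qquad T_n=\frac1{nM}\sum_{i:D_i=1}\sum_{j\in J(i)}(\hat U_j-\hat U_i).$$
Set $q=0$ outside $[0,1]$ and $Q(u)=\int_0^uq$. With $h=M/n$, define $\rho(u)$ and $b(u)$ by
$$\int_{u-\rho(u)}^{u+\rho(u)}q=h,\qquad b(u)=\frac1h\int_{u-\rho(u)}^{u+\rho(u)}(t-u)q(t)\,dt.$$
Then $|b|\le4h$. By (1), and [4] applied to $U+2D$,
$$n^{-1}\#\{j:D_j=0,\ \hat U_j\le u\}=Q(u)+O_P(n^{-1/2})$$
uniformly in $u$. Since $Q$ is bi-Lipschitz on $[0,1]$, the following hold uniformly, up to errors $O_P(n^{-1/2})$:

- The $l$th smallest control rank is $Q^{-1}(\min\{l/n,Q(1)\})$.
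- A treated unit $i$ has matching radius $\rho(U_i)$.
- Its matches, being $M$ consecutive controls, have mean rank $h^{-1}\int_z^{z+h}Q^{-1}=U_i+b(U_i)$, where $z=Q(U_i-\rho(U_i))$.

Averaging over $i$ gives
$$T_n=\int_0^1(1-q)b+O_P(n^{-1/2}).\tag{14}$$

*One jump.* Suppose $q$ jumps from $x$ to $y$ and is constant for a distance $4h$ on each side. Translate the jump to the origin. A window with a fraction $s$ of its mass on the right is $[-h(1-s)/x,\ hs/y]$. Its centre and displacement are
$$u=\frac h2\Big(\frac sy-\frac{1-s}x\Big),\qquad b(u)=\frac h2\,s(1-s)\Big(\frac1x-\frac1y\Big).$$
Integrate over $s\in[0,1]$, splitting at $s=y/(x+y)$, where $u=0$. The jump contributes
$$\frac{h^2}{24}\Big[\Big(\frac1{x^2}-\frac1{y^2}\Big)-\Big(\frac1x-\frac1y\Big)-\frac{4(y-x)}{(x+y)^2}\Big]$$
to the integral in (14). Around the cycle $\frac14\to\frac12\to\frac34\to\frac14$, the first two differences telescope, and the total is $-47h^2/2700$.

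*Many jumps.* Let $t_m=1/m!$ and $n_m=2^{m^2}$, and let $h_m$ be the value of $h$ at $n=n_m$. Fix $m_0$ large. For each $m\ge m_0$, divide $(t_{m+1},t_m]$ into $3N_m$ equal cells, where
$$N_m=\lfloor(t_m-t_{m+1})/(12h_m)\rfloor.$$
Give $q$ the values $\frac14,\frac12,\frac34$ cyclically on these cells, from left to right. Put $q=\frac14$ on the rest of $[0,1]$.

At $n=n_m$, every cell to the right of $t_{m+1}$ has length at least $4h_m$. The jumps there form complete cycles, at least $N_m$ of them. Windows on which $q$ is constant have $b=0$. The remaining windows have centres in $[0,t_{m+1}+2h_m]\cup[1-2h_m,1]$. Since $N_mh_m\sim t_m/12$ and $t_{m+1}+h_m=o(t_m)$, there is $c'>0$ such that, for large $m$,
$$\int_0^1(1-q)b\le-\frac{47}{2700}N_mh_m^2+4h_m(t_{m+1}+4h_m)\le-c'h_mt_m.$$
Finally,
$$n_m^{1/2-\gamma_1}h_mt_m=n_m^{\theta-\beta_1-o(1)}\to\infty.$$
Hence $\sqrt n\hat\tau\to-\infty$ in probability along $n_m$.
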